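\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\Met}{\operatorname{Met}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title{Stability and the rank two Leung--Yau--Zaslow equation on K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Leung--Yau--Zaslow equation for rank two bundles on compact K\"ahler surfaces, with no symmetry or large volume assumption. We give a criterion, depending only on the bundle and the K\"ahler class, which is necessary for a smooth solution and sufficient for a finite energy solution for every K\"ahler form in the class. For toric bundles the criterion is equivalent to a piecewise linear stability condition. We use this to find the exact thresholds for the tangent bundles of the del Pezzo surfaces of degrees six and seven.
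\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a holomorphic vector bundle on a compact K\"ahler surface $(X,\omega)$, and let $\Theta_h$ be $\frac{i}{2\pi}$ times the Chern curvature of a Hermitian metric $h$. The Leung--Yau--Zaslow (LYZ) equation, also called the deformed Hermitian--Yang--Mills equation \cite{LYZ,CZ}, is the system
\begin{equation}\label{eq:LYZ}
\operatorname{Im}\big(e^{-i\theta}(\omega+i\Theta_h)^2\big)=0,\qquad
\operatorname{Re}\big(e^{-i\theta}(\omega+i\Theta_h)^2\big)>0,
\end{equation}
where $\theta$ is the argument of $\int_X\tr(\omega+i\Theta_h)^2$. In this normalization the corresponding Bridgeland stability condition is $\sigma_{[\omega]}$. We assume throughout that $[\omega]\cdot c_1(E)>0$, so that $0<\theta<\pi$. Negative degree reduces to this case by duality, and in degree zero the first equation is the Hermitian--Yang--Mills equation.

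The main problem about \eqref{eq:LYZ} is to find the analogue of the Donaldson--Uhlenbeck--Yau theorem \cite{Do1,UY}. For line bundles on surfaces the answer is known \cite{CJY}, as is its relation to Bridgeland stability \cite{Fan,Ma}. In higher rank \eqref{eq:LYZ} is a fully nonlinear system. Solutions have been constructed by perturbation \cite{DMS,KS}, on homogeneous bundles \cite{COS}, and by dimensional reduction under an action of $SU(2)$ \cite{Pi,CZ}. In the last setting Collins and Zhang \cite{CZ} proved a correspondence with stability for a range of phases; see also \cite{LS}. On general surfaces, Pingali \cite{Pi} and Keller and Scarpa \cite{KS} found necessary conditions in rank two. We know of no earlier existence theorem that is free of both symmetry and perturbation.

Collins, Lo, Shi and Yau \cite{CLSY} proposed the tangent bundle as a test case. They determined its Bridgeland stability on del Pezzo surfaces along the anticanonical ray, and left open the analytic problem that motivated their work.

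\medskip
\noindent{\bf Question 1}: For which K\"ahler classes does a rank two bundle, and in particular the tangent bundle of a del Pezzo surface, admit a solution of \eqref{eq:LYZ}?
\medskip

Put $a=\frac12c_1(E)+\cot\theta\,[\omega]$. Suppose that $a$ contains a K\"ahler form $\alpha_0$ and that $E$ has rank two and is slope stable with respect to $a$. For each K\"ahler form $\alpha_\varphi=\alpha_0+dd^c\varphi$, let $\mu_\varphi\ge0$ be the Chern--Weil form $c_2-\frac14c_1^2$ of the Hermitian--Yang--Mills metric. There are functionals $G$ and $I$, vanishing at $0$, with differentials $\mu_\varphi$ and $\alpha_\varphi^2$. The number
\[
\delta(E,a)=\sup\big\{\tau\ge0:\ \tau G-I\text{ is bounded below on }\{\sup\varphi=0\}\big\}
\]
depends only on $E$ and $a$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $E$ be an indecomposable rank two bundle on a compact K\"ahler surface, and let $[\omega]$ be a K\"ahler class with $[\omega]\cdot c_1(E)>0$. Consider the condition
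\[
(\ast)\qquad a\text{ is K\"ahler},\quad E\text{ is slope stable with respect to }a,\quad\text{and}\quad\delta(E,a)>1.
\]
\begin{enumerate}
\item If \eqref{eq:LYZ} has a smooth solution for some K\"ahler form in $[\omega]$, then $(\ast)$ holds.
\item If $(\ast)$ holds, then \eqref{eq:LYZ} has a weak solution for every K\"ahler form in $[\omega]$.
\end{enumerate}
\end{thm}

A weak solution is a singular Hermitian metric of finite energy for which $\Theta_h+\cot\theta\,\omega$ is Griffiths semipositive, the full matrix equation holds as an identity of measures, and the inequality holds in the sense of currents (Definition \ref{def:weak}). A smooth weak solution is a solution in the usual sense. The proof applies without change to Pingali's vector bundle Monge--Amp\`ere equation \cite{Pi} with any smooth volume form of the correct mass.

For toric bundles we identify $(\ast)$ with a stability condition, tested on pairs consisting of a convex piecewise linear function and a piecewise linear map to a tree (Definition \ref{def:stab}).

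\begin{thm}\label{thm:toric}
Let $E$ be a rank two toric bundle on a smooth projective toric surface, slope stable with respect to a K\"ahler class $a$ with $a^2>c_2(E)-\frac14c_1(E)^2$. Then $\delta(E,a)>1$ if and only if $(E,a)$ is uniformly stable.
\end{thm}

The numerical hypothesis is automatic for the class $a$ attached to \eqref{eq:LYZ}. Now let $X_n$ be the blow-up of $\PP^2$ at $n$ points in general position, with canonical class $K$.

\begin{thm}\label{thm:dP}
Let $n\in\{0,2,3\}$ and let $t_1$ be given by Table \ref{tab}. For $t>t_1$ the bundle $T_{X_n}$ has a weak solution of \eqref{eq:LYZ} for every K\"ahler form in $-tK$. For no K\"ahler form in $-tK$ does it have a weak solution when $t<t_1$, or a smooth solution when $t\le t_1$.

For $n=1$ there is no smooth solution for any $t$. For $4\le n\le8$ there is a finite $t_1\geq 0$, depending on the surface, such that weak solutions exist for all K\"ahler forms when $t>t_1$ and smooth solutions exist for none when $t\le t_1$. For $n=4$ we have $t_1^2\ge\frac1{10}$.
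\end{thm}

\begin{table}[htbp]
\small\centering
\caption{The Bridgeland threshold $t_0$ of \cite{CLSY} and the LYZ threshold $t_1$.}\label{tab}
\begin{tabular}{cccc}
\hline
$n$&$K^2$&$t_0^2$&$t_1^2$\\
\hline
0&9&$0$&$0$\\
2&7&$2/7$&$11/14$\\
3&6&$0$&$1/2$\\
\hline
\end{tabular}
\end{table}

In \cite{CLSY} it is observed that $t_0>0$ exactly when $X_n$ is K-unstable. This does not carry over to the equation, since $X_3$ and $X_4$ are K\"ahler--Einstein.

We do not prove that weak solutions are smooth or unique, nor that $(\ast)$ is necessary for a weak solution in general. The description of $(\ast)$ by test configurations is established only for toric bundles, and we do not compute $t_1$ for $n\ge4$.

\para{Methods} We minimize a functional that is convex along geodesics of K\"ahler potentials. Variational methods in rank one appear in \cite{BBGZ,CY,CGW}. The convexity in Lemma \ref{lem:convex} belongs to the theory of the K\"ahler--Yang--Mills equations, where it underlies \cite{ACGG} and the uniqueness theorem of Pingali and Yao \cite{PY}, and we claim no novelty for it.

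The difficulty is that the curvature along a minimizing sequence has no sign, so its square need not pass to the limit. We recover a sign by testing almost minimizers against a family of $J$-flows, in the manner of the flow interchange of \cite{MMS}. This shows that their limits are nearly Griffiths semipositive. Berndtsson's theorem \cite{Be} then yields a new minimizing sequence to which pluripotential theory on the projectivized bundle applies.

\para{Organization of this paper} Section 2 rewrites the equation, introduces the functionals and defines weak solutions. Section 3 proves Theorem \ref{thm:main}. Section 4 proves Theorem \ref{thm:toric}, and Section 5 computes the thresholds of Theorem \ref{thm:dP}.

\section{Preliminaries}

We write $dd^c=\frac i{2\pi}\partial\bar\partial$ and $\langle A,B\rangle=\frac12\tr(AB)$. The bundle $E$ has rank two.

\para{The equation in rank two} Write $\Theta_h+\cot\theta\,\omega=\alpha+F$, where $\alpha\in a$ is scalar and $F$ is trace free. In a unitary frame, $F=\sum f_j\sigma_j$ with real $(1,1)$-forms $f_j$ and Pauli matrices $\sigma_j$. Hence $F\wedge F$ is scalar. Put
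\[
\mu=-\sum f_j^2,\qquad \Delta=\int_X\mu=c_2(E)-\tfrac14c_1(E)^2,\qquad \Omega=\frac{\omega^2}{\sin^2\theta}.
\]
The definition of $\theta$ gives $\int\Omega=a^2-\Delta$. For a unit vector $v$, let $f_v=h(Fv,v)$.

Suppose $\beta>0$, $\beta\wedge F=0$ and $\gamma\ge0$ at a point. Then $\mu\ge0$, and
\begin{equation}\label{eq:point}
(\beta+f_v)\wedge\gamma\ \ge\ \sqrt{\Omega\cdot\gamma^2}+\frac12\Big(1-\frac{\mu+\Omega}{\beta^2}\Big)\beta\wedge\gamma .
\end{equation}
To see this, normalize $\beta^2=1$ and let $p=\beta\wedge\gamma$. The wedge product is negative definite on primitive forms, so $|f_v\wedge\gamma|\le\sqrt{\mu(p^2-\gamma^2)}$. Therefore $|f_v\wedge\gamma|+\sqrt{\Omega\gamma^2}\le p\sqrt{\mu+\Omega}\le\frac p2(1+\mu+\Omega)$.

\begin{lem}\label{lem:red}
A smooth metric solves \eqref{eq:LYZ} if and only if $\alpha$ is K\"ahler and
\begin{equation}\label{eq:sys}
\alpha\wedge F=0,\qquad\alpha^2=\mu+\Omega .
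\end{equation}
\end{lem}

\begin{proof}
Completing the square as in \cite{KS}, the equation in \eqref{eq:LYZ} becomes $(\alpha+F)^2=\Omega$, which is \eqref{eq:sys}. The inequality then becomes $\omega\wedge\Theta_h>0$. If $\alpha>0$, it follows from \eqref{eq:point} with $\beta=\alpha$ and $\gamma=\omega$.

Conversely, normalize $\omega^2=1$ at a point. Write $\alpha=p\omega+\alpha'$ and $f_j=q_j\omega+f_j'$ with $\alpha',f_j'$ primitive, and let $q=(\sum q_j^2)^{1/2}$. The inequality says that $p-q>\cot\theta$. Suppose $x=-\alpha'^2>0$. From $\alpha\wedge f_j=0$ we get $-f_j'^2\ge p^2q_j^2/x$, so
\[
\sin^{-2}\theta\le(p^2-x)(x-q^2)/x\le(|p|-q)^2\le(p-q)^2 .
\]
As $|\cot\theta|<1/\sin\theta$, it follows that $p>q$, and then $\alpha^2=p^2-x>0$. Hence $\alpha>0$. If $\alpha'=0$, then $pq=0$ and again $(p-q)^2\ge\sin^{-2}\theta$, so $p>0$.
\end{proof}

From now on $\alpha_0\in a$ is K\"ahler and $E$ is slope stable with respect to $a$.

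\para{Preliminaries on pluripotential theory} Let $\Hc$ be the space of K\"ahler potentials of $\alpha_0$, and let $I(\varphi)=\frac13\int\varphi(\alpha_0^2+\alpha_0\wedge\alpha_\varphi+\alpha_\varphi^2)$. The completion of $\Hc$ for the Finsler metric $(\int|\dot\varphi|^p\alpha_\varphi^2)^{1/p}$ is the finite energy space $(\Ec^p,d_p)$. ``Bounded'' for a set of potentials means $d_1$-bounded, or equivalently that $|\sup\varphi|$ and $|I(\varphi)|$ are bounded. We use the following facts.

\begin{enumerate}
\item[(P1)] \cite{BBGZ,BBEGZ,Da1} The functional $I$ is concave, and $d_1(u,v)=I(v)-I(u)$ if $u\le v$. A bounded sequence has a subsequence converging in $L^1$ to an element of $\Ec^1$, and on bounded sets the capacity of $\{u<-R\}$ tends to zero uniformly. Convergence in $d_1$ implies convergence in $W^{1,2}$. For $0<c<1$ the map $u\mapsto cu$ is $d_1$-continuous, and $d_1(u,cu)\le C(1-c)$ on bounded sets.

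\item[(P2)] \cite[\S\S3--5]{BBGZ} Let $u_j,v_j$ be bounded with $d_1(u_j,v_j)\to0$. If $\nu_j$ are positive measures with $\int|w|\,d\nu_j\le C(1+d_1(0,w))$ for all $w\in\Hc$, then $\int|u_j-v_j|\,d\nu_j\to0$. In particular $u_j-v_j\to0$ in capacity.

\item[(P3)] \cite{Ch1,Da1,Da2} The space $(\Ec^2,d_2)$ is complete and CAT(0). Its geodesics are monotone in their endpoints, $I$ is affine along them, and $d_2(u,v)\le d_2(u,w)$ if $u\le v\le w$. The geodesic between two points of $\Hc$ is the uniform limit, as $\epsilon\to0$, of smooth paths in $\Hc$ with the same endpoints that satisfy
\begin{equation}\label{eq:geod}
\ddot\varphi\,\alpha_\varphi^2-2\alpha_\varphi\wedge d\dot\varphi\wedge d^c\dot\varphi=\epsilon\,\alpha_0^2 .
\end{equation}

\item[(P4)] \cite[Theorem 2.6]{DDL} On a compact K\"ahler manifold, let potentials $u_j$ converge in capacity to a potential $u$ of full Monge--Amp\`ere mass. Let $g_j,g$ be uniformly bounded and quasi-continuous, with $g_j\to g$ in capacity. Then $g_j\,\mathrm{MA}(u_j)\to g\,\mathrm{MA}(u)$ weakly, where $\mathrm{MA}$ is the non-pluripolar product.
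\end{enumerate}

\para{The functionals} Fix a metric on $\det E$ for which $\alpha=\alpha_0$, and let $\Met$ be the set of smooth metrics on $E$ that induce it. Every metric is $h=e^{-\varphi}k$ with $k\in\Met$. Then $\alpha=\alpha_\varphi$, while $F=F_k$ and $\mu=\mu_k$ depend only on $k$.

Elements of $\Met$ are sections of a bundle with fibre the hyperbolic space $\HH$. If $k'=ke^{-s}$ and $s$ has eigenvalues $\pm\lambda$, with $\lambda\ge0$, then $\lambda=d(k,k')$ is the fibrewise distance. We say that $k_j\to k$ in $L^1$, or in capacity, if $d(k_j,k)\to0$ in that sense.

Put
\[
e_k(s)=\tfrac i{2\pi}\langle\partial_ks\wedge\bar\partial s\rangle\ge0,\qquad Q(k,k')=2\int_0^1(1-t)\,e_{ke^{-ts}}(s)\,dt .
\]
The form $e_{ke^{-ts}}(s)$ lies between $e^{-2t\lambda}e_k(s)$ and $e^{2t\lambda}e_k(s)$, and it dominates $d\lambda\wedge d^c\lambda$. Hence
\begin{equation}\label{eq:Q}
\frac{c\,e_k(s)}{1+\lambda}\le Q(k,k')\le e^{2\lambda}e_k(s),\qquad Q(k,k')\ge d\lambda\wedge d^c\lambda .
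\end{equation}

For $\varphi\in\Hc$ let $k_\varphi\in\Met$ be the unique solution of $\alpha_\varphi\wedge F_k=0$ \cite{Do1,UY}. It depends smoothly on $\varphi$, and $\mu_\varphi=\mu_{k_\varphi}\ge0$. Modulo the images of $\partial$ and $\bar\partial$, the form $-2\langle s,F_k\rangle+Q(k,k')$ is the Bott--Chern form of $\mu$ \cite{Do1}; in particular its $dd^c$ is $\mu_{k'}-\mu_k$. So there is a functional $M$ with $M(0,k_0)=0$ such that, writing $M_0=M(0,\cdot)$,
\begin{align}
M(\varphi,k)&=M_0(k)+\int\varphi\,\mu_k,\label{eq:M1}\\
M(\varphi,k')-M(\varphi,k)&=\int\alpha_\varphi\wedge\big(-2\langle s,F_k\rangle+Q(k,k')\big).\label{eq:M2}
\end{align}
In particular $M_0\ge0$. Define
\[
G(\varphi)=\inf_kM(\varphi,k)=M(\varphi,k_\varphi).
\]
Then $dG=\mu_\varphi$, the functional $G$ is upper semicontinuous in $L^1$, and
\begin{equation}\label{eq:super}
G(\psi)-G(\varphi)\le\int(\psi-\varphi)\mu_\varphi .
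\end{equation}
Thus $G$ is increasing and Lipschitz for the uniform norm, and it extends to continuous potentials. Rescaling $\alpha_0$ and $\varphi$ by $c$ multiplies $G$ by $c$ and $I$ by $c^3$, so
\begin{equation}\label{eq:hom}
\delta(E,ca)=c^2\delta(E,a).
\end{equation}

Finally, put
\[
D(\varphi,k)=M(\varphi,k)-I(\varphi)+\int\varphi\,\Omega,\qquad D(\varphi)=\inf_kD(\varphi,k).
\]
These are unchanged when a constant is added to $\varphi$, and \eqref{eq:sys} is the Euler--Lagrange equation of $D(\varphi,k)$. We shall also use
\[
G_\varepsilon(\varphi)=(1+\varepsilon)\,G\Big(\frac{\varphi}{1+\varepsilon}\Big)=\inf_k\big(M(\varphi,k)+\varepsilon M_0(k)\big),
\]
and we write $D_\varepsilon$ for $D$ with $G$ replaced by $G_\varepsilon$. On $\Hc$, $G_\varepsilon$ decreases to $G$ as $\varepsilon\downarrow0$.

\begin{lem}\label{lem:cpt}
\begin{enumerate}
\item The sets $\{M_0\le C\}$ are relatively compact in $L^1$.
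\item If $M_0(k_j)\le C$ and $\int\alpha_0\wedge Q(k_j,k_j')\to0$, then $d(k_j,k_j')\to0$ in measure.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $k=k_0e^{-s}$. Since $M_0(k)=\int\alpha_0\wedge Q(k_0,k)$, \eqref{eq:Q} and the Cauchy--Schwarz inequality give $\|\nabla s\|_{L^1}^2\le C(1+\|s\|_{L^1})$. The bundle $E$ is simple, so it has no parallel trace free endomorphism, and $\|s\|_{L^1}\le C\|\nabla s\|_{L^1}$. Thus $s$ is bounded in $W^{1,1}\subset L^{4/3}$. A subsequence converges almost everywhere, and the distances are uniformly integrable.

(2) Let $k_j'=k_je^{-s}$ and $\tilde s=s/\sqrt{1+\lambda^2}$. By \eqref{eq:Q}, $e_{k_j}(\tilde s)\le CQ(k_j,k_j')$. For each fixed $T$, \eqref{eq:M2} therefore gives
\[
M_0(k_je^{T\tilde s})+M_0(k_je^{-T\tilde s})=2M_0(k_j)+o(1).
\]
By (1), $\limsup_j2T\|\tilde s\|_{L^1}$ is bounded independently of $T$. Hence $\|\tilde s\|_{L^1}\to0$.
\end{proof}

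\para{Singular metrics} Let $\pi:\PP\to X$ be the bundle of lines in $E^*$. For a local holomorphic section $\xi$ of $E^*$ without zeros, let $\varpi_k(\xi)=dd^c\log|\xi|_k^2$, where $k$ is first rescaled to have determinant one in a holomorphic frame. The same formula defines a form $\varpi_k$ on $\PP$. It is the sum of the Fubini--Study form of the fibres and the horizontal form $f_v$, where $v$ is the unit vector dual to $\xi$. In particular $\varpi_k(\xi)\ge f_v$. The definition of $\varpi_k$ makes sense as a current for measurable $k$ with $d(k,k_0)\in L^1$.

\begin{defn}
A pair $(\varphi,k)$ with $\varphi\in\Ec^1$ and $d(k,k_0)\in L^1$ is \emph{$B$-positive} if $\eta=B\pi^*\alpha_\varphi+\varpi_k\ge0$.
\end{defn}

Equivalently, $B\alpha_\varphi+\varpi_k(\xi)\ge0$ for all $\xi$. Equivalently again,
\[
\chi=B\varphi+\log\big(|\xi|^2_k/|\xi|^2_{k_0}\big)
\]
agrees almost everywhere with a $(B\pi^*\alpha_0+\varpi_{k_0})$-psh function. We represent $k$ on $\{\varphi>-\infty\}$ so that this agreement holds everywhere there. This is possible because, for a local potential $\varphi_{\rm loc}$ of $\alpha_\varphi$, the convolutions of $e^{B\varphi_{\rm loc}}k^*$ decrease and the logarithms of their determinants are psh.

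Since $\chi$ is bounded above, we have
\begin{equation}\label{eq:below}
d(k,k_0)\le\sup\chi-B\varphi,\qquad\chi\ge2B\varphi-\sup\chi .
\end{equation}
Fix $B_0\ge4$ such that $B_0\pi^*\alpha_0+\varpi_{k_0}$ is K\"ahler. If $B\ge B_0$, then \eqref{eq:below} shows that a small multiple of $\chi$ has finite energy. Hence so does $\chi$, and $\eta$ has full mass.

A smooth $B$-positive pair satisfies $-B\alpha_\varphi\le f_v\le B\alpha_\varphi$, and therefore $|\mu_k|\le3B^2\alpha_\varphi^2$.

\begin{lem}\label{lem:reg}
Let $(\varphi,k)$ be $B$-positive, with $B\ge B_0$. There are $3B$-positive pairs $(\varphi^i,k^i)\in\Hc\times\Met$ with $\varphi^i\downarrow\varphi$ and $d(k^i,k)\le3B(\varphi^i-\varphi)$.
\end{lem}

\begin{proof}
By \cite{BK} there are smooth K\"ahler potentials $\chi^i\downarrow\chi$ on $\PP$. Locally on $X$, after choosing a potential for $\alpha_0$ and trivializing $\det E$, the function $3\chi^i$ defines a positively curved metric on $\mathcal O_\PP(3)$. Berndtsson's theorem \cite[Theorem 1.2]{Be} says that the $L^2$ metric on $\pi_*(K_{\PP/X}\otimes\mathcal O(3))=E$ is then Nakano positive.

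Removing the local potential gives a global metric on $E$, which we write as $e^{-3B\varphi^i}k^i$. Positivity says that $(\varphi^i,k^i)$ is $3B$-positive, and its trace says that $\varphi^i\in\Hc$. By $SL_2$-equivariance, the same integral applied to $\chi$ returns a universal multiple of $e^{-3B\varphi}k$. We normalize this multiple to be one. By monotone convergence $e^{-3B\varphi^i}k^i$ increases to $e^{-3B\varphi}k$, and this gives the remaining assertions.
\end{proof}

We define products of curvatures by pushing forward from $\PP$, as is done for Segre currents in \cite{Xia}. A \emph{test field} $S$ is a smooth, compactly supported, vertical vector field on the $\HH$-bundle. It assigns to $k$ a bounded, trace free, $k$-self-adjoint endomorphism $S(k)$. For smooth pairs, integration over the fibres gives
\begin{equation}\label{eq:push}
\pi_*\eta^3=3B^2\alpha_\varphi^2-\mu_k,\qquad
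\pi_*\big(k(S(k)v,v)\,\eta^3\big)=2B\,\langle S(k),F_k\rangle\wedge\alpha_\varphi .
\end{equation}
For a singular positive pair we take $B$ large and use \eqref{eq:push}, with non-pluripolar products, as the definition of the measures $\mu_k$ and $\langle S(k),F_k\rangle\wedge\alpha_\varphi$. Lemma \ref{lem:reg} and the next lemma show that they do not depend on $B$.

\begin{lem}\label{lem:cont}
Let $(\varphi_n,k_n)$ be smooth $B$-positive pairs with $\varphi_n\to\varphi\in\Ec^1$ in capacity and $k_n\to k$ in $L^1$. Then $(\varphi,k)$ is $B$-positive, and $\alpha_{\varphi_n}^2$, $\mu_{k_n}$ and $\langle S(k_n),F_{k_n}\rangle\wedge\alpha_{\varphi_n}$ converge weakly to the corresponding measures of $(\varphi,k)$.
\end{lem}

\begin{proof}
The potentials on $\PP$ converge in $L^1$, which proves the first assertion. We may assume $B\ge B_0$. Take $(\varphi^i,k^i)$ as in Lemma \ref{lem:reg}; their existence shows that $k$ is quasi-continuous. Form all potentials with the constant $3B$. Then $\chi$ lies below the continuous potential of $(\varphi^i,k^i)$, so Hartogs' lemma gives
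\[
d(k_n,k^i)\le3B(\varphi^i-\varphi_n)+1/i\qquad(n\gg i).
\]
Hence $d(k_n,k)\le6B(\varphi^i-\varphi)+3B(\varphi-\varphi_n)+1/i$, and $k_n\to k$ in capacity.

A set of small capacity in $X$ lies in a deep sublevel set of a normalized potential, so its preimage has small capacity in $\PP$. Thus the potentials on $\PP$ and the weights in \eqref{eq:push} converge in capacity, and (P4) applies.
\end{proof}

\begin{defn}\label{def:weak}
A \emph{weak solution} of \eqref{eq:LYZ} is a metric $h=e^{-\varphi}k$ such that $(\varphi,k)$ is $1$-positive and, for all test fields $S$ and all $\xi$,
\[
\langle S(k),F_k\rangle\wedge\alpha_\varphi=0,\qquad\alpha_\varphi^2=\mu_k+\Omega,\qquad
\omega\wedge dd^c\log|\xi|_h^2\ge\tan(\theta/2)\,\omega^2 .
\]
\end{defn}

For smooth $h$ the last condition says that $\omega\wedge\Theta_h\ge\tan(\theta/2)\omega^2$. By Lemma \ref{lem:red} and \eqref{eq:point}, a smooth metric is a weak solution if and only if it solves \eqref{eq:LYZ}.

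\section{General criterion for existence}

\para{Convexity and necessity}

\begin{lem}\label{lem:convex}
The functionals $G$ and $G_\varepsilon$ are convex along geodesics with endpoints in $\Hc$. If $\tau\mu_\varphi\le\alpha_\varphi^2$ for some $\varphi\in\Hc$, then $\delta(E,a)\ge\tau$. In particular $\delta(E,a)>0$.
\end{lem}

\begin{proof}
Along a smooth path in $\Hc$ write $\alpha=\alpha_\varphi$, $F=F_{k_\varphi}$, $|F|^2=\mu_\varphi/\alpha^2$ and $s=-k_\varphi^{-1}\dot k_\varphi$. Differentiating $\alpha\wedge F=0$ and pairing with $s$ gives
\[
N:=\int\alpha\wedge e_{k_\varphi}(s)=\int dd^c\dot\varphi\wedge\langle s,F\rangle .
\]
We integrate by parts and use the Bianchi identity. The form $f_j$ has eigenvalues $\pm(-f_j^2/\alpha^2)^{1/2}$, so the Cauchy--Schwarz inequality yields $N^2\le N\int|F|^2\alpha\wedge d\dot\varphi\wedge d^c\dot\varphi$. Since $\dot\mu=-2dd^c\langle s,F\rangle$, we obtain
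\[
\frac{d^2G}{dt^2}=\int\ddot\varphi\,\mu_\varphi-2N\ge\int|F|^2\big(\ddot\varphi\,\alpha^2-2\alpha\wedge d\dot\varphi\wedge d^c\dot\varphi\big).
\]
The bracket is positive along the paths \eqref{eq:geod}, and stays positive when such a path is multiplied by a constant in $(0,1)$. The first assertion follows by uniform convergence.

For the second, join $\varphi$ to $\psi$, where $\sup\psi=0$, by a path \eqref{eq:geod}. Then $\dot\varphi_0\le\psi-\varphi\le-\inf\varphi$ and $d^2I/dt^2=\epsilon a^2$. Therefore
\[
(\tau G-I)(\psi)\ge(\tau G-I)(\varphi)-\int\dot\varphi_0\,(\alpha_\varphi^2-\tau\mu_\varphi)-\epsilon a^2,
\]
which is bounded below independently of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Lemma \ref{lem:red}, $\alpha$ is K\"ahler and the solution is conformal to a Hermitian--Yang--Mills metric for $\alpha$. So $E$ is polystable, and being indecomposable it is stable. Moreover $\mu<\alpha^2$ everywhere, and Lemma \ref{lem:convex} gives $\delta(E,a)>1$.
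\end{proof}

For the rest of this section assume $\delta(E,a)>1$. Then, for some $c>0$,
\begin{equation}\label{eq:coer}
D(\varphi)\ge-cI(\varphi)-C\qquad\text{whenever }\sup\varphi=0 .
\end{equation}
Let $m=\inf_{\Hc}D$.

\para{Minimizing sequences}

\begin{lem}\label{lem:M0}
If $(\varphi,k)\in\Hc\times\Met$ satisfies $\mu_k\ge0$ and $D(\varphi,k)\le C$, then $M_0(k)\le C'$.
\end{lem}

\begin{proof}
By Yau's theorem there is $\psi\in\Hc$ with $\alpha_\psi^2=\mu_k+\Omega$ and $\sup\psi=0$. Concavity of $I$ gives $D(\psi,k)\le D(\varphi,k)$. Thus $\psi$ is bounded by \eqref{eq:coer}, and $M_0(k)=D(\psi,k)+I(\psi)-\int\psi\,\alpha_\psi^2$ is bounded above.
\end{proof}

The next lemma replaces the compactness which \eqref{eq:coer} does not provide. It is modelled on the convexity proof of Koml\'os' theorem.

\begin{lem}\label{lem:komlos}
There is a bounded sequence $\varphi_n\in\Hc$ with $D(\varphi_n)\to m$ that converges in capacity to some $\varphi_\infty\in\Ec^1$.
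\end{lem}

\begin{proof}
Normalize potentials by $I=0$. Sublevel sets of $D$ are then bounded. Put
\[
\varphi^{[R]}=\max(\varphi,-R),\qquad \Phi(\varphi)=\sum_{R\ge1}2^{-R}\,d_2(\varphi^{[R]},-R)^2 .
\]
The functional $\Phi$ is bounded on bounded sets and continuous under uniform convergence. Let $\Phi_*$ be the least value of $\liminf\Phi$ along a minimizing sequence for $D$. Choose $\varphi_n$ with $D(\varphi_n)\to m$ and $\Phi(\varphi_n)\to\Phi_*$.

Let $u_{nl}$ be the geodesic midpoint of $\varphi_n$ and $\varphi_l$. Geodesics are pointwise convex in time, so $D$ is convex along them by Lemma \ref{lem:convex}. Thus $D(u_{nl})\to m$ as $n,l\to\infty$, and so $\liminf\Phi(u_{nl})\ge\Phi_*$.

On the other hand $u_{nl}^{[R]}$ lies between $-R$ and the midpoint of $\varphi_n^{[R]}$ and $\varphi_l^{[R]}$. By (P3),
\[
\Phi(u_{nl})\le\tfrac12\Phi(\varphi_n)+\tfrac12\Phi(\varphi_l)-\tfrac14\sum_R2^{-R}d_2(\varphi_n^{[R]},\varphi_l^{[R]})^2 .
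\]
So each sequence $\varphi_n^{[R]}$ is Cauchy, and it converges in capacity by (P2). The lemma now follows from (P1).
\end{proof}

\para{Positivity of almost minimizers} We need Chen's long time existence theorem for the $J$-flow \cite{Ch2} for a form that is not necessarily closed.

\begin{lem}\label{lem:flow}
Let $\gamma$ be a smooth positive definite $(1,1)$-form. The flow $\dot u=-\alpha_u\wedge\gamma/\alpha_u^2$ exists in $\Hc$ for all time, from any initial point.
\end{lem}

\begin{proof}
After rescaling time the flow is $\dot u=-\tr(\alpha^{-1}\gamma)$, with $\alpha=\alpha_u$. Its linearization is $L=\partial_t-\tr(b\,\partial\bar\partial)$, where $b=\alpha^{-1}\gamma\alpha^{-1}$. Since $L\dot u=0$, the function $\dot u$ is bounded. Hence $\alpha^{-1}$ and $b$ are bounded.

Apply $\partial_l\partial_{\bar l}$ to the equation in normal coordinates for $\alpha_0$. This produces the nonpositive terms $-\tr(b\,\partial_l\alpha\,\alpha^{-1}\partial_{\bar l}\alpha)$ and $-\tr(b\,\partial_{\bar l}\alpha\,\alpha^{-1}\partial_l\alpha)$. The only other term containing first derivatives of $\alpha$ is $2\operatorname{Re}\tr(\alpha^{-1}\partial_l\alpha\,\alpha^{-1}\partial_{\bar l}\gamma)$. As $\alpha^{-1}$ is bounded, they absorb it up to a constant. Thus $L\tr_{\alpha_0}\alpha\le C(1+\tr_{\alpha_0}\alpha)$.

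On finite time intervals the equation is therefore uniformly parabolic. It is concave, so the complex Evans--Krylov estimate \cite{Chu} and Schauder theory bound all derivatives.
\end{proof}

\begin{prop}\label{prop:key}
Let $0<\kappa<1$, and let $\varphi$ lie in a fixed bounded subset of $\Hc$, with $D(\varphi)<m+\kappa^2$. There is a $B_0$-positive pair $(\psi,k)$ with the following properties, in which $C$ is independent of $\varphi$ and $\kappa$.
\begin{enumerate}
\item $d_1(\varphi,\psi)\le C\kappa$, and $k$ lies in the $L^1$-closure of $\{M_0\le C\}$.
\item For every $\xi$ and every smooth $\gamma_1\ge0$ with compact support in the domain of $\xi$,
\[
\int\big((1+\kappa)^2\alpha_\psi+\varpi_k(\xi)\big)\wedge\gamma_1\ge\int\sqrt{\Omega\cdot\gamma_1^2}.
\]
\item The approximations $(\psi^i,k^i)$ of Lemma \ref{lem:reg} satisfy $\limsup_iD(\psi^i,k^i)\le m+C\kappa$.
\end{enumerate}
\end{prop}

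\begin{proof}
\textbf{Step 1: construction of the pair.} Choose $0<\varepsilon<\kappa$ with $D_\varepsilon(\varphi)<m+\kappa^2$. Apply Ekeland's variational principle to the lower semicontinuous envelope of $D_\varepsilon|_{\Hc}$ on $\Ec^1$. We obtain $\varphi_j\in\Hc$, converging in $d_1$ to a point within distance $\kappa$ of $\varphi$, and positive numbers $t_j\to0$, such that $D_\varepsilon(\varphi_j)\le m+\kappa^2$ and
\begin{equation}\label{eq:eke}
D_\varepsilon(u)\ge D_\varepsilon(\varphi_j)-\kappa\,d_1(u,\varphi_j)-t_j^2\qquad(u\in\Hc).
\end{equation}
Let $\psi_j=\varphi_j/(1+\varepsilon)$, let $\psi$ be its limit, and let $k_j=k_{\psi_j}$. We have $D(\varphi_j,k_j)\le D_\varepsilon(\varphi_j)$, so $M_0(k_j)\le C$ by Lemma \ref{lem:M0}. By Lemma \ref{lem:cpt} we may assume that $k_j\to k$ in $L^1$. This proves (1).

\smallskip\noindent
\textbf{Step 2: the flow.} Fix $\zeta>0$, and let $u_t$ be the flow of Lemma \ref{lem:flow} for $\gamma=\gamma_1+\zeta\alpha_0$, starting at $\varphi_j$. Write $\mu_t=\mu_{u_t/(1+\varepsilon)}$. The flow decreases pointwise, so
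\begin{gather*}
\frac d{dt}d_1(u_t,\varphi_j)=\int\alpha_{u_t}\wedge\gamma\le C_\gamma,\\
\frac d{dt}D_\varepsilon(u_t)=\int\Big(1-\frac{\mu_t+\Omega}{\alpha_{u_t}^2}\Big)\alpha_{u_t}\wedge\gamma\le C_\gamma .
\end{gather*}
By \eqref{eq:eke} with $u=u_{t_j}$, there is a time $t\le t_j$ at which
\begin{equation}\label{eq:good}
\int(\mu_t+\Omega)\,\frac{\alpha_{u_t}\wedge\gamma}{\alpha_{u_t}^2}\le(1+\kappa)\int\alpha_{u_t}\wedge\gamma+t_j .
\end{equation}
For this time put $\varphi_j'=u_t$, $\beta_j=\alpha_{\varphi_j'}+\varepsilon\alpha_0$ and $k_j'=k_{\varphi_j'/(1+\varepsilon)}$. Then $\beta_j\wedge F_{k_j'}=0$, and $\beta_j\to(1+\varepsilon)\alpha_\psi$ weakly.

We claim that $k_j'\to k$ in $L^1$, whatever $\gamma$ is. Lemma \ref{lem:M0} bounds $M_0(k_j')$. Since $\varphi_j'\le\varphi_j$ and $\mu_{k_j}\ge0$,
\[
D(\varphi_j',k_j)+\varepsilon M_0(k_j)\le D_\varepsilon(\varphi_j)+C_\gamma t_j\le D_\varepsilon(\varphi_j')+o(1),
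\]
where the second inequality is \eqref{eq:eke}. By \eqref{eq:M2}, the left side exceeds $D_\varepsilon(\varphi_j')$ by exactly $\int\beta_j\wedge Q(k_j',k_j)$. As $\beta_j\ge\varepsilon\alpha_0$, Lemma \ref{lem:cpt} proves the claim.

Because $\beta_j\ge\alpha_{\varphi_j'}$, the inequality \eqref{eq:good} remains true with $\beta_j$ in place of $\alpha_{u_t}$ on both sides. We combine it with \eqref{eq:point} for $\beta_j$ and $\gamma_1\le\gamma$, and with $\varpi_{k_j'}(\xi)\ge f_v$. This gives
\[
\int\Big(\big(1+\tfrac\kappa2\big)\beta_j+\varpi_{k_j'}(\xi)\Big)\wedge\gamma_1\ge\int\sqrt{\Omega\cdot\gamma_1^2}-C\zeta-t_j .
\]
Letting $j\to\infty$ and then $\zeta\to0$ proves (2). In particular $(\psi,k)$ is $B_0$-positive.

\smallskip\noindent
\textbf{Step 3: the energy of the approximations.} Put $B=3B_0$, fix $i$, and let $w=\psi^i-\psi\ge0$ and $\lambda_j=d(k^i,k_j)$. By \eqref{eq:M2} and the $B$-positivity of $(\psi^i,k^i)$,
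\[
M(\psi_j,k^i)-G(\psi_j)\le2B\,\Lambda_j(\lambda_j),\qquad\text{where }\Lambda_j(g)=\int g\,\alpha_{\psi_j}\wedge\alpha_{\psi^i}.
\]
The numbers $M_0(k_j)$ and $\|\lambda_j\|_{L^1}$ are bounded. By \eqref{eq:M2} with $\varphi=0$ and \eqref{eq:Q}, the functions $\lambda_j$ are therefore bounded in $W^{1,2}$. They converge weakly to $d(k^i,k)\le Bw$.

Since $\psi_j\to\psi$ in $W^{1,2}$, an integration by parts shows that $\Lambda_j$ converges in the norm of $(W^{1,2})^*$ to a positive functional $\Lambda$. Hence
\[
\lim_j\Lambda_j(\lambda_j)\le B\Lambda(w)=B\int w\,\alpha_\psi\wedge\alpha_{\psi^i}\le3B\big(I(\psi^i)-I(\psi)\big).
\]
Also
\[
M(\psi^i,k^i)-M(\psi,k^i)=\int w\,\mu_{k^i}\le3B^2\int w\,\alpha_{\psi^i}^2\le3B^2\big(I(\psi^i)-I(\psi)\big).
\]
As $I(\psi^i)\to I(\psi)$, we conclude that $\limsup_iD(\psi^i,k^i)\le\liminf_jD(\psi_j)$. Finally $G(\psi_j)$ is bounded, so $D(\psi_j)\le D_\varepsilon(\varphi_j)+C\varepsilon$. This proves (3).
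\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Apply Proposition \ref{prop:key} to the sequence of Lemma \ref{lem:komlos}, with $\kappa_n\to0$, and for each $n$ take $i$ large. After passing to a subsequence, we obtain $B$-positive pairs $(u_n,l_n)\in\Hc\times\Met$, with $B=3B_0$ and $u_n$ bounded, such that
\[
D(u_n,l_n)=m+\epsilon_n,\quad\epsilon_n\to0,\qquad u_n\to\varphi_\infty\text{ in capacity},\qquad l_n\to k_\infty\text{ in }L^1 .
\]
Here we have used (P2) and Lemma \ref{lem:cpt}. The singular pairs given by the proposition have the same limit, so $(\varphi_\infty,k_\infty)$ satisfies Proposition \ref{prop:key}(2) with $\kappa=0$. It is therefore $1$-positive. Taking $\gamma_1$ to be a nonnegative function times $\omega$ gives the inequality in Definition \ref{def:weak}, because $1/\sin\theta-\cot\theta=\tan(\theta/2)$.

Write $\alpha_n=\alpha_{u_n}$. By Lemma \ref{lem:cont}, it remains to show that the two equations hold asymptotically.

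\smallskip\noindent
\textbf{The trace free equation.} By \eqref{eq:below}, $d(k_0,l_n)\le C-Bu_n$. So \eqref{eq:M2} gives
\[
\int\alpha_n\wedge Q(k_0,l_n)\le M(u_n,l_n)-M(u_n,k_0)+C\int(1+|u_n|)\,\alpha_n\wedge\alpha_0\le C .
\]
Let $S$ be a test field and $s_n=S(l_n)$. On the support of $s_n$ the distance $d(k_0,l_n)$ is uniformly bounded. By the chain rule and \eqref{eq:Q}, $e_{l_n}(s_n)\le C(\alpha_0+Q(k_0,l_n))$. Hence, for $|t|\le1$,
\[
-\epsilon_n\le D(u_n,l_ne^{-ts_n})-D(u_n,l_n)\le-2t\int\langle s_n,F_{l_n}\rangle\wedge\alpha_n+Ct^2 .
\]
The integral therefore tends to zero. Test fields can be multiplied by smooth functions on $X$, so the limiting measure vanishes.

\smallskip\noindent
\textbf{The scalar equation.} Let $g$ be smooth, and let $p$ be the largest $\alpha_0$-psh function below $u_n+tg$. It is continuous, $|p-u_n|\le C|t|$, and $w=u_n+tg-p\ge0$ satisfies $\int w\,\alpha_p^2=0$; see \cite{BBGZ}. Integration by parts gives
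\[
\int g\,(\alpha_n^2-\alpha_p^2)=\int(u_n-p)\,dd^cg\wedge(\alpha_n+\alpha_p)=O(t),
\]
uniformly in $n$. As $\int(u_n-p)(\alpha_n^2-\alpha_p^2)\le0$, it follows that
\[
\int w\,\alpha_n^2=\int w\,(\alpha_n^2-\alpha_p^2)\le Ct^2 .
\]
By concavity, $I(p)-I(u_n)\ge\int(p-u_n)\alpha_p^2=t\int g\,\alpha_n^2+O(t^2)$. Since $|\mu_{l_n}|\le3B^2\alpha_n^2$, we obtain
\[
-\epsilon_n\le D(p,l_n)-D(u_n,l_n)\le t\int g\,(\mu_{l_n}+\Omega-\alpha_n^2)+Ct^2 .
\]
The first inequality holds because $p$ is a uniform limit of elements of $\Hc$. As $t$ may have either sign, $\mu_{l_n}+\Omega-\alpha_n^2\to0$ weakly.
\end{proof}

\section{Stability for toric bundles}

Let $X$, $E$ and $a$ be as in Theorem \ref{thm:toric}. We take $\alpha_0$ invariant under the compact torus; then $k_0$ is invariant by uniqueness. We first reduce to invariant potentials.

\begin{lem}\label{lem:sym}
If for some $\tau>1$ the functional $\tau G-I$ is bounded below on invariant potentials with $\sup\varphi=0$, then $\delta(E,a)>1$.
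\end{lem}

\begin{proof}
Decrease $\tau>1$ so that $\tau\Delta<a^2$. For $\varepsilon\ge0$ put
\[
J_\varepsilon(\varphi)=\tau G_\varepsilon(\varphi)-I(\varphi)+\big(1-\tau\Delta/a^2\big)\int\varphi\,\alpha_0^2 .
\]
This functional is convex along geodesics, and invariant under the torus and under adding constants.

Let $\varepsilon>0$, let $\varphi$ range over a bounded set, and let $k=k_{\varphi/(1+\varepsilon)}$. Since $\delta(E,a)>0$, we have $G(w)\ge-C(1+d_1(0,w))$ for all $w\in\Hc$. Thus $\varepsilon M_0(k)\le M(\varphi,k_0)-G(\varphi)$ is bounded, and
\[
-\int w\,\mu_k\le M_0(k)-G(w)\le C_\varepsilon(1+d_1(0,w)).
\]
By \eqref{eq:super} and (P2), $J_\varepsilon$ is uniformly $d_1$-continuous on bounded sets. It therefore extends to a continuous convex function on $\Ec^2$.

In the CAT(0) space $\Ec^2$, the circumcentre of the orbit of $\varphi\in\Hc$ is invariant and lies in the closed convex hull of the orbit. It is a decreasing limit of invariant elements of $\Hc$, obtained by averaging the approximations of \cite{BK}. Hence $J_\varepsilon(\varphi)$ is at least the infimum of $J_0\le J_\varepsilon$ over invariant potentials, which is finite. Now let $\varepsilon\to0$.
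\end{proof}

\para{Test configurations} Use the coordinates $x_i=-\log|z_i|^2$ on the open orbit. Then $\alpha_0=dd^cf_0$ for a convex function $f_0$ on $\R^2$ whose gradient image is the interior of the moment polygon $P$. We may assume $0\in\operatorname{int}P$. The outer normals of $P$ are the primitive rays $\rho$ of the fan. Let $f_P$ be the support function of $P$, and let $f^*$ denote the Legendre transform. If $f=f_0+\varphi$, then
\begin{equation}\label{eq:leg}
I(\varphi)=-2\int_P(f^*-f_0^*)\,dy,\qquad|\sup\varphi-f(0)|\le C,\qquad f(0)=-\min f^* .
\end{equation}

On the open orbit, an invariant element of $\Met$ is a map $U:\R^2\to\HH$, and $\partial\HH$ is the set of lines in the fibre of $E$ over the identity. Klyachko's filtration \cite{Kl} at a ray $\rho$ has two jumps, counted with multiplicity. Let $w_\rho\ge0$ be half their difference. If $w_\rho>0$, let $p_\rho\in\partial\HH$ be the line between them. Let $\Gamma$ be the metric tree formed by one half-line for each distinct point $p_\rho$, glued at their origins.

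We define a continuous map $u_0:\R^2\to\Gamma$ cone by cone. Let $x=x_1\rho+x_2\rho'$ lie in a cone of the fan. If $p_\rho=p_{\rho'}$, or if a weight vanishes, then $u_0(x)$ is the point at distance $w_\rho x_1+w_{\rho'}x_2$ along the leg concerned. Otherwise the two legs form a line, oriented towards $p_\rho$, and $u_0(x)=w_\rho x_1-w_{\rho'}x_2$ on that line.

For a Lipschitz map $u$ to $\Gamma$ or $\HH$, let $du^2$ be the pulled back metric tensor. Let $A_f=\cof D^2f$, and let $A_f(du^2)$ denote the contraction.

\begin{defn}\label{def:stab}
A \emph{test configuration} is a pair $(f,u)$. Here $f:\R^2\to\R$ is convex and piecewise linear, with $f-f_P$ bounded and $f(0)=0$, and $u:\R^2\to\Gamma$ is piecewise linear and equal to $u_0$ outside a compact set. Its weight is
\[
W(f,u)=\sum_{e}|[\nabla f]_e|\int_e\big(|u'|^2-|u_0'|^2\big)\,ds,
\]
where $e$ runs over the creases of $f$, $[\nabla f]_e$ is the jump of the gradient, and primes denote derivatives along $e$. We call $(E,a)$ \emph{uniformly stable} if there is $\tau>1$ such that, for all test configurations,
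\begin{equation}\label{eq:stab}
\tau W(f,u)+2\int_Pf^*\,dy\ge0 .
\end{equation}
\end{defn}

The terminology follows Donaldson's treatment of toric K-stability \cite{Do2}. For smooth $f$, not necessarily normalized, and Lipschitz $u$ equal to $u_0$ outside a compact set, put
\[
W(f,u)=\int A_f(du^2-du_0^2)\,dx+\Delta f(0).
\]
If $u$ is piecewise linear, the tensor $du^2-du_0^2$ is piecewise constant and its tangential component is continuous across edges. Two integrations by parts then express $W(f,u)$ as a linear combination of finitely many values of $f$. So $W(\cdot,u)$ extends continuously under pointwise convergence, and mollifying $f$ shows that the extension agrees with Definition \ref{def:stab}.

Call $f=f_0+\varphi$ \emph{admissible} if $\varphi\in\Hc$ is invariant and constant outside a compact subset of $\R^2$.

\begin{lem}\label{lem:trop}
There is a constant $C$ such that $|G(\varphi)-\inf_uW(f,u)|\le C$ for all admissible $f$.
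\end{lem}

\begin{proof}
The infimum is the same over Lipschitz and piecewise linear maps. Indeed, embed $\Gamma$ as the positive coordinate axes of a Euclidean space, interpolate $u$ linearly on fine triangulations, and compose with the retraction $z_p\mapsto(z_p-\sum_{q\ne p}z_q)_+$. The resulting maps converge to $u$ in $W^{1,2}$.

Both terms change by $\Delta c$ when a constant $c$ is added to $\varphi$, so we assume that $\varphi$ has compact support. Write $A=A_f$ and $A_0=A_{f_0}$, and let $U_0$ be the map of $k_0$. For an invariant metric, $\alpha_\varphi\wedge F$ is the tension field $A^{ij}\nabla_i\partial_jU\,dx$, and $A$ is divergence free. Hence, if $U=U_0$ outside a compact set,
\begin{equation}\label{eq:dir}
M(\varphi,U)-M(\varphi,U_0)=\int A(dU^2-dU_0^2)\,dx .
\end{equation}
The infimum of $M(\varphi,U)$ over such $U$, smooth or Lipschitz, is $G(\varphi)$. This is because $k_\varphi$ is invariant and cutoff functions of $x/T$ converge to $1$ in $W^{1,2}(X)$ as $T\to\infty$.

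Over the chart of a cone, $E$ has an equivariant frame. In this frame $k_0$ is smooth, and by invariance it is diagonal along each divisor with $w_\rho>0$. In the coordinates $x_1,x_2\ge0$ of the cone, with weights $w_1,w_2$, this and the smoothness of $\alpha_0$ give
\begin{equation}\label{eq:asy}
\begin{gathered}
A_0^{11}\le Ce^{-x_2},\qquad A_0^{22}\le Ce^{-x_1},\qquad|A_0^{12}|\le Ce^{-x_1-x_2},\\
\big||\partial_iU_0|-w_i\big|\le Ce^{-x_i/2},\qquad dU_0^2-du_0^2\to0\ \text{ as }x_1,x_2\to\infty .
\end{gathered}
\end{equation}
In particular $A_0(dU_0^2-du_0^2)$ is integrable.

Apply \eqref{eq:dir} to $\varphi$ and to $0$, with $U$ constant near the support of $\varphi$, and subtract. This gives $\int\varphi\,\mu_{k_0}=\int\cof(D^2\varphi)(dU_0^2)\,dx$, which holds for all test functions by linearity. Replacing $\varphi(x)$ by $\varphi(x/T)$ and letting $T\to\infty$, we get
\begin{equation}\label{eq:delta}
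\int(A-A_0)(du_0^2)\,dx=\Delta\,\varphi(0).
\end{equation}
Combining these identities gives, with $C_0$ independent of $\varphi$, $U$ and $u$,
\begin{equation}\label{eq:diff}
M(\varphi,U)-W(f,u)=\int A(dU^2-du^2)\,dx+C_0 .
\end{equation}

There are $1$-Lipschitz maps $\Pi:\HH\to\Gamma$ and $\iota:\Gamma\to\HH$. The first records the depth of a point in one of a family of disjoint horoballs centred at the $p_\rho$. The second sends the legs to geodesic rays from a base point to the $p_\rho$. In the equivariant frames one sees that $\Pi U_0$ is at bounded distance from $u_0$, and $\iota u_0$ is at bounded distance from $U_0$.

Given $U$, choose $T\ge1$ so that $\varphi=0$ and $U=U_0$ for $|x|\ge T$. Let $u=\Pi U$ for $|x|\le T$ and $u=u_0$ for $|x|\ge2T$. In between, interpolate along geodesics of $\Gamma$ with a cutoff function of $x/T$. By convexity of the distance, $|\partial_iu|\le w_i+Ce^{-x_i/2}+C/T$ in this annulus. Then \eqref{eq:asy} gives $\int A(du^2-dU^2)\le C$, with $C$ independent of $T$, $U$ and $\varphi$. By \eqref{eq:diff}, $\inf W\le G+C$.

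The same construction, with $\iota$ and geodesics of $\HH$, gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Every convex $f$ with $f-f_P$ bounded is a locally uniform limit of admissible $f_i$ with $f_i-f_P$ uniformly bounded. One can take the regularized maximum of $f_0-C$ and $(1-2/i)\tilde f_i+f_0/i$, where $\tilde f_i$ are mollifications of $f$. Then $\int_Pf_i^*\to\int_Pf^*$. Since $G$ is upper semicontinuous, a lower bound for $\tau G-I$ on normalized admissible potentials therefore extends to all normalized invariant potentials.

Suppose \eqref{eq:stab} holds. Approximating $f^*$ uniformly by convex piecewise linear functions, we see that it holds for admissible $f$ with $f(0)=0$. Lemma \ref{lem:trop} and \eqref{eq:leg} then bound $\tau G-I$ below on these, and Lemma \ref{lem:sym} gives $\delta(E,a)>1$.

Conversely, let $1<\tau<\delta(E,a)$. By Lemma \ref{lem:trop} and the approximation above, the left side of \eqref{eq:stab} is at least $-C$ for every test configuration. It is multiplied by $T$ when $(f,u)$ is replaced by $(Tf(x/T),Tu(x/T))$. Hence it is nonnegative.
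\end{proof}

\section{Precise thresholds for the tangent bundle}

For $E=T_{X_n}$ and $[\omega]=-tK$ we have $\cot\theta=t-\mathrm{ch}_2(E)/(tK^2)$. Therefore
\begin{equation}\label{eq:ct}
a=-c(t)K,\qquad c(t)=t^2+\frac{3+n}{9-n},\qquad\Delta=\frac{3+5n}4 .
\end{equation}
For $n\ne1$ the tangent bundle is slope stable with respect to $-K$ \cite{Fa}. For $n=1$ it is semistable but not polystable; see \cite{CLSY}.

\begin{lem}\label{lem:line}
Let $2\le n\le8$. If $T_{X_n}$ has a weak solution, then $c(t)\ge\frac32$. If it has a smooth solution, then $c(t)>\frac32$.
\end{lem}

\begin{proof}
Finite energy potentials have zero Lelong numbers. By \eqref{eq:below} with $B=1$, so does the positive current $\pi^*\alpha_\varphi+\varpi_k$. Its class is therefore nef \cite{De}. For a smooth solution it is a K\"ahler form, by \eqref{eq:point}.

On an exceptional curve the tangent bundle restricts to $\mathcal O(2)\oplus\mathcal O(-1)$. The quotient $\mathcal O(-1)$ defines a curve in $\PP$ on which this class has degree $c(t)-\frac32$.
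\end{proof}

On $X_2$ and $X_3$ this is the only obstruction.

\begin{prop}\label{prop:cal}
Let $n=2$ or $3$ and $c>\frac32$. Then $\delta(T_{X_n},-cK)>1$.
\end{prop}

\begin{proof}
Take $a=-\frac32K$. We will show that
\begin{equation}\label{eq:goal}
W(f,u)+2\int_Pf^*\,dy\ge-C
\end{equation}
for all $u$ and all admissible $f$ with $f(0)=0$. As in the proof of Theorem \ref{thm:toric}, $G-I$ is then bounded below on normalized invariant potentials. Rescaling gives the same for $(2c/3)^2G-I$ in the class $-cK$, and Lemma \ref{lem:sym} finishes the proof.

For the tangent bundle, $w_\rho=\frac12$ and $p_\rho$ is the line spanned by $\rho$. So adjacent rays correspond to different legs of $\Gamma$. We prove \eqref{eq:goal} with a piecewise affine vector field $V$ on $P$, which changes sign across one wall issuing from each vertex.

\smallskip\noindent
\underline{The case $n=3$}: The rays $\rho_1,\dots,\rho_6$ are $(1,0)$, $(1,1)$, $(0,1)$ and their negatives, in cyclic order, and $P=\{\langle y,\rho_i\rangle\le\frac32\}$. Let $q_i$ be the vertex between the edges $i$ and $i+1$, and let $n_i=\frac13(q_{i-1}+q_i)$.
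\begin{itemize}
\item On the triangle $T_i=n_iq_{i-1}q_i$, let $V=L_i(y-n_i)$, where $L_i$ is the linear involution exchanging $q_{i-1}-n_i$ and $q_i-n_i$.
\item On the triangle $n_iq_in_{i+1}$, let $V=\pm b\,(n_i-n_{i+1})$, where $b$ is the barycentric coordinate of $q_i$. The wall is the median from $q_i$, and the sign is positive on the side of $n_i$.
\item On the inner hexagon $n_1\cdots n_6$, let $V=0$.
\end{itemize}
These definitions match because $q_{i-1}-n_i=n_i-n_{i+1}$. Put $\Sigma=\bigcup T_i$. Its area is $6\cdot\frac38=\Delta/2$.

\smallskip\noindent
\underline{The case $n=2$}: Remove the ray $\rho_5=(-1,-1)$, so that $P$ acquires the vertex $(-\frac32,-\frac32)$. Let
\[
Z=P\cap\{y_1\le\tfrac12,\ y_2\le\tfrac12,\ y_1+y_2\le-\tfrac12\}.
\]
Outside $Z$ we keep the previous field. On $Z$ let
\[
V=\pm\min\big(1,-2y_1-2y_2-1\big)\cdot\big(-\tfrac12,\tfrac12\big),
\]
with the wall $y_1=y_2$ and the positive sign where $y_2>y_1$. On $T_4$ the previous field is $(y_1+1,-y_1-y_2-\frac12)$, so the two agree along $y_2=\frac12$. By symmetry they agree along $y_1=\frac12$, and both vanish along $y_1+y_2=-\frac12$. Put $\Sigma=\bigcup T_i\setminus Z$. Its area is $3\cdot\frac38+2\cdot\frac14=\Delta/2$.

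\smallskip
In both cases the walls divide the support of $V$ into regions $S_\rho$, one for each edge, and the formulas show the following.
\begin{enumerate}
\item[(a)] On $S_\rho$ the field $V$ is Lipschitz and divergence free. It vanishes on the inner boundary, and $\langle V,\rho\rangle=\frac12$ on the edge.
\item[(b)] Across a wall $V$ changes to $-V$, and on each side it points away from the wall.
\item[(c)] $(V\cdot\nabla)V$ equals $y-n_i$ on $\Sigma\cap T_i$ and vanishes off $\Sigma$.
\end{enumerate}
The tensor $V\otimes V$ is continuous, and $y-n_i$ is tangent to the interior sides of $\Sigma\cap T_i$. Hence $\partial_j\partial_l(V^jV^l)=2\cdot1_\Sigma$ in the interior of $P$.

For a leg $p$, let $V_p=V$ on the regions $S_\rho$ with $p_\rho=p$, and $V_p=-V$ elsewhere. By (b), $V_p$ is continuous across the walls adjacent to those regions, and points towards every other wall from both sides. Thus $-\dv V_p$ is a positive measure on $\operatorname{int}P$.

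Regard $u$ as a function of $y=\nabla f(x)$. Let $u_p\ge0$ be its coordinate on the leg $p$, and let $H=D^2f^*$. Then $A_f(du^2)\,dx=\sum_pH^{-1}(\nabla u_p,\nabla u_p)\,dy$. Put
\begin{multline*}
N(f,u)=\int_P\Big(\sum_p\big(H^{-1}(\nabla u_p,\nabla u_p)-2V_p\cdot\nabla u_p\big)+H(V,V)\Big)dy\\
-2\sum_p\int u_p\,\dv V_p .
\end{multline*}
At almost every point at most one $\nabla u_p$ is nonzero, and $V_p=\pm V$. The first integrand is therefore a square, and $N(f,u)\ge0$.

We check that $N(f_0,u_0)$ is finite. Where $u_0$ lies on the leg $p$, the first integrand is $H(v,v)$, with $v=\nabla_xu_{0,p}-V_p$. If $\ell_\rho=\frac32-\langle y,\rho\rangle$, then $H=\sum\rho\otimes\rho/\ell_\rho+O(1)$ for $f=f_0$; see \cite{Do2}. Near a boundary point, $u_0$ takes values in the legs of the edges through that point. For these legs $V_p$ is Lipschitz there, and $\langle v,\rho\rangle=O(\ell_\rho)$ by (a) and the definition of $u_0$. So the first integrand is bounded, and the second vanishes near $\partial P$.

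Now suppose that $f-f_0$ has compact support. Then $f^*$ and $u$, as functions of $y$, differ from the functions given by $(f_0,u_0)$ only on a compact subset of $\operatorname{int}P$. Integration by parts and \eqref{eq:delta} give
\[
N(f,u)-N(f_0,u_0)=W(f,u)-\Delta f_0(0)+2\int_\Sigma(f^*-f_0^*)\,dy .
\]
Hence $W(f,u)+2\int_\Sigma f^*\ge-C$. Since $\Sigma$ has area $\Delta/2$, this expression is unchanged when a constant is added to $f$, so the bound holds for all admissible $f$. If $f(0)=0$ then $f^*\ge0$, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dP}]
For $n=1$, a smooth solution would make $T_{X_1}$ polystable by Lemma \ref{lem:red}, so there is none.

For $n\ne1$, \eqref{eq:hom} gives $\delta(T_{X_n},a)=c(t)^2\delta(T_{X_n},-K)$, and the last factor is positive by Lemma \ref{lem:convex}. So there is a finite $t_1\ge0$ such that $(\ast)$ holds exactly for $t>t_1$, and Theorem \ref{thm:main} applies.

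For $n=0$, take $\alpha_0$ to be a Fubini--Study form. Then $\mu_0/\alpha_0^2$ is the constant $\Delta/a^2<1$, and $t_1=0$ by Lemma \ref{lem:convex}.

For $n=2$ and $n=3$, Lemma \ref{lem:line} and Proposition \ref{prop:cal} give $c(t_1)=\frac32$ and exclude weak solutions for $t<t_1$. By \eqref{eq:ct}, $t_1^2=\frac32-\frac57=\frac{11}{14}$ and $t_1^2=\frac32-1=\frac12$, respectively.

For $n=4$, Lemma \ref{lem:line} gives $t_1^2\ge\frac32-\frac75=\frac1{10}$.
\end{proof}

\end{document}
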